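# Walk over rare values, gallop over common ones: a short proof of the entropy bound for galloping merge sorts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghasemi, Jugé, Khalighinejad and Yazdanyar proved that a natural merge sort with the middle-growth property and galloping merges makes $O(n+nH^*)$ comparisons, where $H^*$ is the entropy of the dual runs. We prove this by following one element through its merges and summing one geometric series. The same proof covers fixed and polylogarithmic galloping parameters. We also derive their refined bounds, with the same constants, from an inequality valid for every merge tree. This removes the separate analyses of PowerSort, PeekSort and adaptive ShiversSort.

## 1. Setting and results

Logarithms are in base 2, and $u^+=\max(u,0)$. We use the model of [1].

**Merge trees.** The input has $n\ge2$ elements. Breaking ties by position, we regard it as a permutation. A *stable natural merge sort* splits it into monotone *runs* using $n-1$ comparisons, and reverses the decreasing ones. It then merges adjacent runs until one remains. The *merge tree* has the initial runs as leaves and the merges as internal nodes. We identify a node with its set of elements and call their number its *length*.

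The algorithm has

- *middle growth* if, for a constant $\beta>1$, every node of height $h$ has length at least $\beta^h$;
- *tight middle growth* if, for a constant $\gamma$, every node of height $h$ has length at least $2^{h-\gamma}$.

**Dual runs.** The *dual runs* $S_1,\dots,S_\sigma$ are the runs of the inverse permutation. They partition the values into intervals, on each of which position is a monotone function of value. Our proofs work for any partition of this kind, including the partition into classes of equal keys.

For an element $x$, let $\ell_x$ be the length of its initial run, $s_x$ the size of its dual run, and $d_x$ the number of merges containing it. Define the two entropies and the *merge cost* $M$ by
$$nH=\sum_x\log\frac n{\ell_x},\qquad nH^*=\sum_x\log\frac n{s_x},\qquad M=\sum_x d_x .$$
Note that $H^*\le\log\sigma$.

**Galloping.** The output of a merge alternates between maximal *streaks* from its two inputs. The *$t$-galloping routine* spends one comparison to decide which input starts. It finds the length $m$ of each streak by probing offsets $1,2,\dots,t$, then $t+1,t+2,t+4,\dots$, and finishing with a binary search [2, 3]. This takes at most
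$$c_t(m)=\begin{cases}m&\text{if }m\le t+2,\\ t+2\lceil\log(m-t)\rceil&\text{otherwise}\end{cases}$$
comparisons. The integer $t\ge0$ is either *fixed* or *polylogarithmic*, meaning that $t=\lceil\log r\rceil^2$ in a merge of length $r$. Put $\kappa_t=1+1/(t+3)\le4/3$, and let $C$ be the total number of comparisons.

### Previous results

Entropy bounds go back to Munro and Spira [4] for equal keys and to McIlroy [3] for dual runs. The best bounds I know for galloping natural merge sorts are those of [1]. Its main theorem says that middle growth gives $C=O(n+nH^*)$ for both choices of $t$. Under tight middle growth, [1] refines this to
$$C\le\kappa_t\,nH^*+n\log(t+1)+O(n)\qquad\text{for fixed }t,\tag{1}$$
$$C\le nH^*+2n\log(H^*+1)+O(n)\qquad\text{for polylogarithmic }t.\tag{2}$$

The proof in [1, §3] slices the tree by height for each dual run. It bounds each high slice using two auxiliary concave functions and Jensen's inequality, and then sums the slices. This is redone with new slicing lemmas for (1) and for the polylogarithmic parameter [1, §§6.1–6.2]. Adaptive ShiversSort and PeekSort lack tight middle growth, and each gets a further proof [1, §§6.3–6.4].

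I know of no other proof of these results. Wild's recent short analysis [5] concerns $H$ and does not involve galloping.

### What is new

The first contribution is a proof of the main theorem with no slicing and no use of Jensen's inequality. Sections 2 and 3 contain all of it and rely on no outside result.

**Theorem 1.** *Assume middle growth with constant $\beta$, and assume $t\le K\sqrt r$ in every merge of length $r$. Then*
$$C\le\frac{16}{3\log\beta}\,nH^*+\Big(2+\frac{2K+6}{\beta^{1/4}-1}\Big)n .$$
*In particular, $C=O(n+nH^*)$ for both the fixed and the polylogarithmic parameter.*

The second contribution is that the refined bounds need no growth property. They depend on the tree only through its *excess depth*
$$E=\sum_x(d_x-\log n)^+ .$$

**Theorem 2.** *For every merge tree, (1) and (2) hold with $O(n)$ replaced by $O(n+E)$, with absolute implied constants. Moreover, $E\le M-nH+n$.*

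Tight middle growth, applied at the root alone, gives $d_x\le\log n+\gamma$ and hence $E=O(n)$. So Theorem 2 contains (1) and (2). It also proves them for every policy with merge cost $nH+O(n)$.

Section 4 proves Theorem 2, and Section 5 applies both theorems to the eight policies studied in [1]. The lower-bound examples in [1, §5], which concern TimSort's own rule for updating $t$, are separate results and are not treated here.

## 2. The cost of one merge

The *pieces* of a merge with inputs $A$ and $B$ are the nonempty sets among $A\cap S_i$ and $B\cap S_i$. Charging comparisons to pieces, and the factor $\kappa_t$, come from [1, §2]. A crude square-root bound on the search will be enough for us.

**Lemma 3.** *Give a piece of size $m$, in a merge with parameter $t$, the price*
$$f_t(m)=\min\{\kappa_t m,\ t+3\sqrt m\}.$$
*Then $C$ is at most $2n$ plus the total price of all pieces of all merges.*

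We call $\kappa_tm$ the *walking price* and $t+3\sqrt m$ the *galloping price*. The analysis may choose either one for each piece.

*Proof.* First, $c_t(m)\le f_t(m)$. This is clear for $m\le t+2$. Otherwise let $k=\lceil\log(m-t)\rceil\ge2$, so that $m-t\ge2^{k-1}+1$. The inequality $2k\le2^{k-1}+2$ gives $c_t(m)\le m+1\le\kappa_tm$. The inequality $4k^2\le9\cdot2^{k-1}$ gives $c_t(m)\le t+3\sqrt m$.

Position is monotone on $S_i$, so the values of $A\cap S_i$ lie all below or all above those of $B\cap S_i$. Since $S_i$ is an interval of values, each piece is contiguous in the output. Hence a streak of length $m$ is a union of pieces, of sizes $m_1,\dots,m_p$ say. As $f_t(m)/m$ is nonincreasing, $f_t(m)\le\sum_jf_t(m_j)$.

Finding the runs and starting the merges take fewer than $2n$ further comparisons. ∎

## 3. Proof of Theorem 1

Number the dual runs by decreasing size, so that $i\le n/|S_i|$. In a merge of length $r$, use the galloping price for the dual runs with $i\le r^{1/4}$ and the walking price for the others.

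At most $2r^{1/4}$ pieces get the galloping price, which is at most $(K+3)\sqrt r$ each. Share this cost equally among all $r$ elements of the merge. Each of them pays at most $(2K+6)r^{-1/4}$. An element of $S_i$ also pays at most $4/3$ for walking, but only if $r<i^4$.

Now follow an element $x\in S_i$. Its $j$-th merge has height at least $j$, hence length $r\ge\beta^j$. So $x$ pays for walking at most $4\log_\beta i\le4\log_\beta(n/s_x)$ times. Its total payment is at most
$$\frac{16}3\log_\beta\frac n{s_x}+(2K+6)\sum_{j\ge1}\beta^{-j/4}.$$
Sum over $x$ and apply Lemma 3. ∎

Bounding rank by inverse frequency, as in the first line, is a standard device in source coding [6].

**Remark on fast growth.** An algorithm has *fast growth* if, for constants $q$ and $\alpha>1$, going up $q$ generations always multiplies the length by at least $\alpha$. Two consequences are immediate, as in [1]. The $j$-th merge of any element has length at least $\min(2,\alpha)^{j/q}$, so Theorem 1 applies. Also $d_x\le q(1+\log_\alpha(n/\ell_x))$, so $M=O(n+nH)$. Comparisons and element moves are both $O(n+M)$. Such an algorithm therefore makes $O(n+nH)$ moves and $O(n+n\min(H,H^*))$ comparisons.

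## 4. Proof of Theorem 2

As in [1, §6], we choose a cutoff for each dual run. But we measure it by depth instead of height, because every binary tree has at most $2^d$ nodes at depth $d$. This count is familiar from merge sort with duplicate elimination (cf. [4]).

Nodes of equal depth are disjoint. So for any set $S$ of elements and any integer $k\ge0$, Cauchy–Schwarz gives
$$\sum_{\operatorname{depth}(Q)\le k}\sqrt{|Q\cap S|}\ \le\ \sum_{d=0}^k\sqrt{2^d|S|}\ \le\ 4\sqrt{2^k|S|}.\tag{3}$$

Fix a dual run $S$ of size $s$ and a number $\tau\ge1$, to be chosen below. Put $k=\lfloor\log(s/\tau)\rfloor$. Call a merge *high* if its depth is less than $k$. There are fewer than $2^k\le s/\tau$ high merges, and none if $k\le0$.

In high merges, give the pieces of $S$ the galloping price. By (3), they cost at most
$$12s+2T,\tag{4}$$
where $T$ is the sum of the parameters $t$ of the high merges.

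In all other merges, use the walking price. The number of these merges containing a given $x\in S$ is at most
$$(d_x-k)^+\le(d_x-\log n)^++\log(n/s)+\log\tau+1.\tag{5}$$

**Fixed parameter.** Take $\tau=t+1$, so that $T\le s$. Sum (4) over the dual runs and $\kappa_t$ times (5) over the elements. Since $\kappa_t\log(t+1)\le\log(t+1)+1$, Lemma 3 gives
$$C\le\kappa_t(nH^*+E)+n\log(t+1)+19n .$$

**Polylogarithmic parameter.** Take $\tau=(\log y)^2$, where $y=2n/s\ge2$. We need two estimates.

*(a) The high merges have $T=O(s)$.* We may assume $k\ge1$. Put $w=n/2^k$. Using $\log u\le u$, we have $w\le y\tau\le y^3$ and
$$\lceil\log r\rceil\le1+\log w+\log(r/w)\le4\sqrt\tau+4(r/w)^{1/4}.$$
So a merge of length $r$ has $t\le32\tau+32\sqrt{r/w}$. Applying (3) to the whole array gives $T\le32\cdot2^k\tau+128\cdot2^k\le160s$.

*(b) Replacing $\kappa_t$ by $1$ in all walking prices changes the total by $O(n+E)$.* The change is at most the sum of $r/(t+3)$ over all merges. Let $N=\lceil\log n\rceil$. The merges of depth at least $N$ have total length at most $E$.

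At depth $N-j$, for $j\ge1$, there are at most $2n2^{-j}$ merges. Those with $r\le2^{j/2}$ have total length at most $2n2^{-j/2}$. The others have $t\ge j^2/4$ and total length at most $n$. The change is therefore at most
$$E+n\sum_{j\ge1}\big(2\cdot2^{-j/2}+4/j^2\big)=O(n+E).$$

Summing (4) and (5) now gives
$$C\le nH^*+2\sum_x\log\Big(1+\log\frac n{s_x}\Big)+O(n+E).$$
By concavity of the logarithm, the middle term is at most $2n\log(1+H^*)$.

**The bound on $E$.** Put $\delta_x=d_x-\log(n/\ell_x)$. Then $\sum_x\delta_x=M-nH$, and Kraft's equality gives
$$\sum_x2^{-\delta_x}=n\sum_{\text{leaves }Q}2^{-\operatorname{depth}(Q)}=n.$$
Since $\delta^+\le\delta+2^{-\delta}$ for all real $\delta$, we get $E\le\sum_x\delta_x^+\le M-nH+n$. ∎

**A stronger bound.** The left side of (5) is also at most $\delta_x^++\big(\log\frac n{\ell_xs_x}\big)^++\log\tau+1$. So if $t$ is fixed and $M\le nH+O(n)$, the same proof gives
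$$C\le\kappa_t\sum_x\Big(\log\frac n{\ell_xs_x}\Big)^++n\log(t+1)+O(n).$$
The sum is at most $n\min(H,H^*)$ and can be much smaller. If all runs and dual runs have size $\sqrt n$, it vanishes, whereas $H=H^*=\frac12\log n$.

## 5. Application to the eight policies

The general theorems are now proved. This section checks their hypotheses for the named algorithms, without using [1, §4].

**Corollary 4.** *Bounds (1) and (2) hold for PowerSort, PeekSort, adaptive ShiversSort, NaturalMergeSort and ShiversSort. With either parameter, TimSort, $\alpha$-MergeSort and $\alpha$-StackSort make $O(n+nH^*)$ comparisons.*

PowerSort and PeekSort [7] and adaptive ShiversSort [8] satisfy $M\le nH+3n$ on every input. These published bounds involve neither galloping nor dual runs, and they are the only results about sorting that we import. They give $E\le4n$, so Theorem 2 applies.

NaturalMergeSort uses a balanced tree on at most $n$ runs. Its height is at most $\lceil\log n\rceil$, so $E\le n$.

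The other four policies keep a stack of runs, with lengths $r_1,r_2,\dots$ counted from the top. A *top merge* joins runs 2 and 1, and a *deep merge* joins runs 3 and 2. The rules, as stated in [1], are below. Here $\alpha>1$, and a test that mentions a missing run fails.

| Policy | Deep merge if | Otherwise, top merge if | Inequality $I_i$ |
|---|---|---|---|
| TimSort | $r_3<r_1$ | $r_2\le r_1$, or $I_1$ or $I_2$ is violated | $r_{i+2}>r_{i+1}+r_i$ |
| $\alpha$-MergeSort | $r_3<r_1$ | $I_1$ or $I_2$ is violated | $r_{i+1}\ge\alpha r_i$ |
| $\alpha$-StackSort | never | $I_1$ is violated | $r_{i+1}>\alpha r_i$ |
| ShiversSort | never | $I_1$ is violated | $\lfloor\log r_{i+1}\rfloor>\lfloor\log r_i\rfloor$ |

When no rule applies, the stack is *settled* and the next run is pushed. If there is no next run, a *final collapse* performs top merges until one run remains.

We use the standard stack invariant: the untested inequalities $I_i$ hold at all times, so all the $I_i$ hold on a settled stack. This follows by induction. After a merge, an untested $I_i$ is the former $I_{i+1}$. After a push, it is the $I_{i-1}$ of a settled stack.

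**Lemma 5.** *ShiversSort has tight middle growth.*

*Proof.* Call $\lfloor\log r\rfloor$ the *level* of a run of length $r$. We claim that each non-top run has height at most its own level, and that the top run has height at most the level of run 2, if there is one.

Given this, a merge has height at most $\lfloor\log r_2\rfloor+1$. By $I_2$, this is at most the level of run 3, if there is one, so merges preserve the claim. Before the final collapse it is also at most $\lfloor\log(r_1+r_2)\rfloor$, because $I_1$ was violated. Since initial runs have height 0, pushes preserve the claim too. Thus a merge of length $r$ has height at most $\log r+1$. ∎

**Lemma 6.** *TimSort, $\alpha$-MergeSort and $\alpha$-StackSort have middle growth.*

*Proof.* Put $\lambda=1$ for TimSort and $\lambda=\alpha$ otherwise. The three policies share two properties.

(i) A settled stack has $O(\log r)$ runs of length at most $r$, for any $r\ge2$. This follows from the $I_i$.

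(ii) A top merge that precedes the final collapse and leaves a settled stack has $r_2\le\lambda r_1$. Indeed, in TimSort a violation of $I_1$ leaves $r_2\le r_1$ after the merge. In TimSort and $\alpha$-MergeSort, a violation of $I_2$ leaves a violation of $I_1$. Every other trigger implies $r_2\le\lambda r_1$.

Let $R$ be a merge of length $r\ge2$, and let $x\in R$. It suffices to show that $x$ takes part in $O(\log r)$ merges before $R$, since then $R$ has height $O(\log r)$.

Consider the settled stack just before the run of $x$ is pushed. Mark the right end of each of its runs of length at most $r$. Call a later merge *marked* if the boundary between its inputs is marked. By (i), there are $O(\log r)$ marked merges. They include every later merge whose left input lies to the left of $x$ and has length at most $r$, because that input is a union of runs of this stack.

In particular, every merge before $R$ with $x$ in its right input is marked. Now list the merges before $R$ with $x$ in the left input, and let $p_1<p_2<\cdots\le r$ be the lengths of those inputs. The $j$-th of these merges is of one of four kinds.

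1. *It belongs to the final collapse.* This happens at most once, since $x$ then stays in the top run.
2. *It is an earlier top merge that leaves a settled stack.* By (ii), its length is at least $(1+1/\lambda)p_j$.
3. *It is a deep merge.* Its right neighbour is longer than $p_j$ and is absorbed in the next merge on the list, if there is one. That merge is longer than $2p_j$.
4. *It is an earlier top merge that leaves an unsettled stack.* Its output $P$ is on top, and the very next operation is a merge. That merge either joins $P$ to its left neighbour within $R$, or is a deep merge whose left input is shorter than $P$. In both cases it is marked.

Kinds 2 and 3 give $p_{j+2}\ge(1+1/\lambda)p_j$ whenever $p_{j+2}$ exists, so they occur $O(\log r)$ times. Each merge of kind 4 immediately precedes a different marked merge, so this kind also occurs $O(\log r)$ times. ∎

Theorem 2 with Lemma 5, and Theorem 1 with Lemma 6, complete the proof of Corollary 4.
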